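# Massive Dirac states bound to vortices at arbitrary coupling and fermion number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existence theorems are proved for stationary solutions of the Maxwell-Klein-Gordon-Dirac equations with a repulsive boson-fermion interaction, with all backreaction retained. A vortex of any winding number is shown to carry a massive Dirac bound state for every Ginzburg-Landau parameter, every fermion mass, every positive interaction strength, and every prescribed fermion number. There is therefore no minimum coupling for binding and no maximum fermion number, although earlier numerical work suggested both. The solutions are connected to the uncharged vortex. Radially excited states also exist at every fermion number, under a condition on the couplings alone. Nontopological bubbles, previously seen in simulated vortex collisions, are shown to exist as exact solutions above explicit values of the coupling and the fermion number.

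## I. INTRODUCTION

Vortices appear as flux tubes in superconductors [1] and as strings in the Abelian-Higgs model [2], and the existence of rotationally symmetric vortices is rigorously established [3]. Fermions bound to a fixed vortex have been studied since the work of Nohl [4] and of Jackiw and Rossi [5].

Honda [6] recently considered a Dirac field whose mass grows with the condensate density, so that the vortex core becomes a trap. Self-consistent bound states of unit winding were found numerically and compared with a harmonic approximation. Two limits on their existence were reported. At each fermion mass, the states disappeared below a nonzero coupling. They also disappeared at large fermion amplitude, and a bound on the fermion norm was inferred from this. Simulated collisions produced bubbles of zero winding, which resemble the fermion bags of Friedberg and Lee [7].

Two lines of mathematical work are relevant. The first is linear. The Pauli operator in a fixed magnetic field has Aharonov-Casher states [8], which an arbitrarily weak attraction turns into bound states. Weidl [9] counted these states, and their energies were obtained in Refs. [10,11]. Binding of a *test* fermion at weak coupling is an instance of that mechanism and is not claimed as new here.

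The second line treats nonlinear Dirac systems in three dimensions, without vortices. Solutions are known at prescribed frequency [12], near the nonrelativistic limit [13], and at unit norm for small coupling [14,15]. Le Treust [16] constructed fermion bags for a sufficiently strong, purely scalar coupling, using a symmetry of the Dirac spectrum that an electric potential destroys. These results do not cover a fermion that deforms the condensate and repels itself electrically with arbitrary strength.

This work solves that existence problem for the model of Ref. [6]. The general strategy comes from Hartree theory: a fixed point is sought at prescribed norm [17], and linear bound states keep the frequency out of the continuum [18]. Three facts remove the need for any smallness assumption:

1. The Dirac current is causal, so its electric potential dominates its vector potential pointwise.
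2. The Dirac amplitude has a bound that does not involve the size of the scalar field.
3. In the angular momentum channels considered, no solution at the edge of the continuum is normalizable.

Section II fixes the conventions. Section III states and proves the theorem for vortices, and Sec. IV does the same for bubbles. Standard properties of the radial equations are derived in Appendix A, and the fixed-point construction is given in Appendix B.

## II. FORMALISM AND CONVENTIONS

In the dimensionless variables of Ref. [6] the Lagrangian is

$$
\begin{aligned}
\mathcal L={}&-\tfrac14F_{\mu\nu}F^{\mu\nu}-\tfrac12(D_\mu\phi)^*D^\mu\phi+\tfrac12|\phi|^2-\tfrac14|\phi|^4\\
&+\kappa_d\,\mathrm{Re}\,(i\bar\psi\gamma^\mu D_\mu\psi)-\left(1+\tfrac12\kappa_m|\phi|^2\right)\bar\psi\psi ,
\end{aligned}\tag{1}
$$

with $D_\mu\phi=(\partial_\mu-iA_\mu/\kappa)\phi$ and $D_\mu\psi=(\partial_\mu-iA_\mu/2\kappa)\psi$. The signature is $(-,+,+,+)$, and $\psi$ is a classical spinor in the Dirac representation. The Ginzburg-Landau parameter $\kappa$, the inverse fermion mass $\kappa_d$, and the coupling $\kappa_m$ are arbitrary positive numbers. Define

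$$
M=\kappa_d^{-1},\qquad g=\frac{\kappa_m}{2\kappa_d},\qquad m_\infty=M+g .\tag{2}
$$

The fermion mass is $M$ where $\phi=0$ and $m_\infty$ in the bulk.

Below, $\Delta=\partial_r^2+r^{-1}\partial_r$, and $\|\cdot\|_2$ refers to the measure $dr$. The *maximum principle* means the following statement. If $z$ is bounded below near $r=0$, $-\Delta z+cz\ge0$ on $(0,L)$ with $c\ge0$, and $z(L)\ge0$, then $z\ge0$. The origin is handled by adding $\epsilon\log(L/r)$ to $z$. The same holds on $(0,\infty)$ if $\liminf_{r\to\infty}z\ge0$.

## III. STATIONARY CHARGED VORTICES

### A. Equations of motion and existence theorem

Take

$$
\phi=f(r)e^{in\theta},\qquad
\psi=e^{-i\omega t}\left(\Psi_1e^{i\ell\theta},\,0,\,0,\,i\Psi_4e^{i(\ell+1)\theta}\right)^T,\tag{3}
$$

with real radial profiles, a temporal potential $A_t(r)$, and an azimuthal potential $\tilde A_\theta(r)$. Introduce

$$
V=-\frac{A_t}{2\kappa},\quad a=\frac{\tilde A_\theta}{\kappa},\quad P=\frac nr-a,\quad
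y=(U,W)=\sqrt{\kappa_dr}\,(\Psi_1,\Psi_4),\tag{4}
$$

$$
m=M+gf^2,\quad p=\ell+\tfrac12,\quad \nu=p-\tfrac n2,\quad
q=\frac pr-\frac a2=\frac\nu r+\frac P2 .\tag{5}
$$

The field equations become

$$
\Delta f=(Q+f^2-1)f,\qquad Q=P^2-4V^2+\frac{2g}{r}(U^2-W^2),\tag{6}
$$

$$
-\kappa^2(\Delta-r^{-2})P+f^2P=-\frac{UW}{r},\tag{7}
$$

$$
-\kappa^2\Delta V+f^2V=\frac{|y|^2}{4r},\tag{8}
$$

$$
U'=qU-(\omega-V+m)W,\qquad W'=-qW+(\omega-V-m)U .\tag{9}
$$

For $n=1$ and $\ell=0$ these are the stationary equations of Ref. [6]. Throughout, $n\ge0$ and $\ell$ is either $\lfloor n/2\rfloor$ or $\lfloor n/2\rfloor+1$. Thus $p\ge\frac12$ and $0\le\nu\le\frac32$. The fermion number per unit length is measured by the norm

$$
N=\int_0^\infty|y|^2dr=\frac{\kappa_d}{2\pi}\int\psi^\dagger\psi\,d^2x .\tag{10}
$$

A solution is *regular* if $f,V,a,y$ are bounded near $r=0$. It is *localized* if, in addition, $f>0$ for $r>0$, $N<\infty$, and $(f,P,V)\to(1,0,0)$ at infinity. An *uncharged vortex* is a localized solution with $n\ge1$ and $y=0$, and hence $V=0$.

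Equation (9) implies

$$
(UW)'=(\omega-V-m)U^2-(\omega-V+m)W^2 .\tag{11}
$$

Its regular solution is unique up to a factor. Writing it as $|y|(\cos\vartheta,\sin\vartheta)$ with $\vartheta(0)=0$ defines the Prüfer phase [19], which obeys

$$
\vartheta'=(\omega-V-m)\cos^2\vartheta+(\omega-V+m)\sin^2\vartheta-q\sin2\vartheta .\tag{12}
$$

The following properties are verified in Appendix A.

- **(P1)** The regular solution and its phase depend continuously on $\omega$ and on $(f,V,a)$, uniformly on bounded intervals.
- **(P2)** For $r>0$, $\vartheta(r;\omega)$ increases strictly with $\omega$ and tends to $+\infty$.
- **(P3)** If $\omega\le V+m$ on $(0,r)$, then $\vartheta(r)\le0$.
- **(P4)** Where $\omega-V+m>0$, the phase can cross odd multiples of $\pi/2$ only upward.

A state has *node index* $k\ge 0$ if $k\pi<\vartheta<k\pi+\pi/2$ for all large $r$. The index counts the zeros of $\Psi_1$ with the sign of $\omega-V+m$. It is the ordinary number of nodes when $V<\omega+m$ everywhere.

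**Theorem 1.** *Let $\kappa,\kappa_d,\kappa_m>0$ and $n\ge1$.*

*(a) Let $\ell=\lfloor n/2\rfloor$. For every $N>0$, Eqs. (6)–(9) have a localized solution with norm $N$, node index $0$, and*

$$
\kappa_d^{-1}<\omega<\kappa_d^{-1}\left(1+\tfrac12\kappa_m\right).\tag{13}
$$

*(b) There is a constant $C_*=C_*(\kappa,n)$ such that the same conclusion holds with node index $k$, for both values of $\ell$, whenever*

$$
\kappa_d^{-2}\kappa_m\left(1+\tfrac14\kappa_m\right)\ge C_*(k+1)^2 .\tag{14}
$$

*(c) These solutions are smooth on the plane, and $y,V,P,f-1$ decay exponentially. For every $\bar N>0$, there is a compact connected set of such solutions and uncharged vortices on which $N$ takes every value in $[0,\bar N]$.*

The topology in (c) is uniform convergence for $(f,V,a)$ and $L^2$ convergence for $y$.

The hypothesis $\kappa_m>0$ cannot be dropped. If $\kappa_m=0$ and $\omega<M$, then $V\ge0$ and (P3) exclude every index $k\ge0$.

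### B. A condition on the uncharged vortex

The conclusions of Theorem 1 will be derived from one linear condition, which does not involve $N$.

**Condition $Z_k$.** On every uncharged vortex of winding $n$, the regular solution of (9) at $\omega=m_\infty$ has at least $k+1$ zeros of $U$ in $(0,\infty)$.

**Lemma 1.** *Condition $Z_0$ always holds for $\ell=\lfloor n/2\rfloor$. Condition $Z_k$ holds for both values of $\ell$ under (14).*

*Proof.* For an uncharged vortex, the maximum principle gives $f\le1$ and

$$
(n/\kappa)K_1(r/\kappa)\le P\le n/r ,
$$

where $K_1$ is the modified Bessel function. Since $f\to1$, $P$ decays exponentially.

Let $\ell=\lfloor n/2\rfloor$, so that $\nu\le\frac12$, and put $E=\exp\int_1^rq$. At $\omega=m_\infty$, Eq. (9) reads

$$
(EW)'=g(1-f^2)EU,\qquad (U/E)'=-(m_\infty+m)W/E .
$$

Suppose $U>0$ everywhere. The first equation gives $EW\ge c>0$ for $r\ge1$. The second then gives $(U/E)'\le-2Mc/E^2$. Since $E\le Cr^\nu$ for $r\ge1$, the integral $\int^\infty E^{-2}dr$ diverges. Hence $U$ becomes negative, a contradiction.

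For the second claim, $z=1-f\ge0$ satisfies

$$
-\Delta z+(2+4n^2)z\ge (n/\kappa)^2K_1(3/\kappa)^2\quad\text{on }[\tfrac12,3].
$$

Comparison with the corresponding Dirichlet problem gives $1-f^2\ge\delta(\kappa,n)>0$ on $[1,2]$. On that interval, the polar angle $\chi$ of $(\sqrt{g\delta}\,U,\sqrt{m_\infty+M}\,W)$ obeys

$$
\chi'\ge\sqrt{\delta(m_\infty^2-M^2)}-|q|,\qquad |q|\le\tfrac12(n+3).
$$

The left side of (14) equals $m_\infty^2-M^2$. With $C_*=[\pi+(n+3)/2]^2/\delta$, the angle therefore advances by at least $(k+1)\pi$. ∎

### C. Solutions on a disk

The equations are first solved on $0<r\le L$, with $L\ge1$. This subsection and the next also apply to $n=0$.

**Lemma 2 (gauge fields).** *Let $f$ and $y$ be continuous on $[0,L]$, with $\|y\|_2^2\le\bar N$. Equations (7) and (8) have unique regular solutions with $P(L)=V(L)=0$. They satisfy*

$$
V\ge0,\qquad \kappa^2|rV'|\le\tfrac14\bar N,\qquad \int_0^Lf^2V\,r\,dr\le\tfrac14\bar N ,\tag{15}
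$$

*and $P=P_0+P_1$ with*

$$
0\le P_0\le\frac nr,\qquad \int_0^Lf^2P_0\,r^2dr\le2n\kappa^2,\qquad
|P_1|\le\min\left\{2V,\frac{\bar N}{4\kappa^2}\right\}.\tag{16}
$$

*On $(0,1]$ one has $|a|\le Cr(1+|\log r|)$, where $C$ depends only on $\kappa,n,\bar N,\sup|f|$, and $\sup|y|$.*

*Proof.* Let $P_0$ solve the homogeneous version of (7) with $P_0-n/r$ bounded, and let $P_1$ be the bounded solution of (7). Both are taken to vanish at $L$. Solvability and the bounds on $P_0$ are established in Appendix A.

The maximum principle gives $V\ge0$, so $V'(L)\le0$. Integrating (8) yields

$$
\kappa^2rV'(r)=\int_0^r\left(f^2Vs-\tfrac14|y|^2\right)ds .\tag{17}
$$

Setting $r=L$ proves the last bound in (15), and the middle bound then follows from (17).

Write $H=-\kappa^2(\Delta-r^{-2})+f^2$. Then

$$
H(2V)\ge\frac{|y|^2}{2r}\ge\frac{|UW|}{r}=|HP_1| ,
$$

so $|P_1|\le2V$. The function

$$
\bar P(r)=\frac1{2\kappa^2}\int_0^L\min\left(\frac rs,\frac sr\right)|UW|(s)\,ds
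$$

also satisfies $H\bar P\ge|UW|/r$. Hence $|P_1|\le\bar P\le\bar N/4\kappa^2$.

For $r\le1$, both $\bar P$ and $n/r-P_0$ are at most $Cr(1+|\log r|)$, the latter by Appendix A. This bounds $a$. ∎

The inequality $|P_1|\le2V$ has two consequences that are used repeatedly:

$$
q\ge-V,\qquad Q\le\frac{n^2}{r^2}+\frac1r\left(\frac{n\bar N}{2\kappa^2}+2g|y|^2\right).\tag{18}
$$

In the second, the term $P_1^2$, which tends to destroy the condensate, has been absorbed by $-4V^2$.

**Lemma 3 (Dirac amplitude).** *Suppose $V\ge0$, $q\ge-V$, $m>0$, and $|\omega|\le\Omega$. A regular solution of (9) with $U(L)=0$ and $\|y\|_2^2\le\bar N$ satisfies*

$$
\sup|y|^2\le4\Omega\bar N+16\bar N\|V\|_2^2 .\tag{19}
$$

*Proof.* Put $J=2(|\omega-V|+m)|UW|$. Equation (9) gives

$$
-(U^2)'\le2VU^2+J,\qquad (W^2)'\le2VW^2+J .
$$

Integrating the first over $(r,L)$ and the second over $(0,r)$ yields

$$
|y(r)|^2\le\int_0^L\left(2V|y|^2+J\right)ds\le\int_0^L(\Omega+3V+m)|y|^2ds .\tag{20}
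$$

The integral of (11) shows that

$$
\int m|y|^2=\int(\omega-V)(U^2-W^2)\le\int(\Omega+V)|y|^2 .
$$

This eliminates $m$ from (20) and leaves

$$
\sup|y|^2\le2\Omega\bar N+4\sqrt{\bar N}\,\|V\|_2\sup|y| ,
$$

which implies (19). ∎

**Lemma 4 (scalar field).** *Let $Q$ be continuous on $(0,L]$. Suppose $Q\ge-c/r$ there, with $c\ge0$, and $|Q-n^2/r^2|\le c_1/r$ on $(0,1]$. Then $\Delta f=(Q+f^2-1)f$ has exactly one bounded positive solution with $f(L)=1$. It satisfies $f=O(r^n)$ and $f\le F(c)$, where $F$ depends on $c$ alone. Its Lipschitz constant on $[0,1]$ is bounded in terms of $c,c_1,n$.*

The proof is in Appendix B.

Fix $k\ge0$. A *disk solution* with parameter $N\ge0$ is a regular solution on $(0,L]$ with $f>0$ and

$$
f(L)=1,\quad P(L)=V(L)=0,\quad \vartheta(L)=k\pi+\frac\pi2,\quad \|y\|_2^2=N\tau_L(\omega).\tag{21}
$$

Here $y$ is a nonnegative multiple of the regular solution normalized by $r^{-p}y\to(1,0)$. The phase is that of the normalized solution, so it is defined even when $y=0$.

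The cutoff $\tau_L$ equals $1$ for $\omega\le m_\infty+1/L$, equals $0$ for $\omega\ge m_\infty+2/L$, and is linear in between. It will turn out to be inactive for large $L$. Every disk solution has $\omega>M$ by (P3), and $\omega<\Omega:=m_\infty+2$ unless $y=0$.

**Proposition 1.** *For every $L\ge1$ and $\bar N>0$ there is a compact connected set of disk solutions on which $N$ takes every value in $[0,\bar N]$.*

This follows from Lemmas 2–4 by a fixed-point argument, given in Appendix B.

### D. Bounds independent of the disk radius

**Proposition 2.** *There are constants $L_0$ and $C$, depending only on the couplings, $n$, and $\bar N$, such that every disk solution with $L\ge L_0$ and $N\le\bar N$ satisfies*

$$
f+V+|a|+|y|\le C\quad\text{on }(0,L],\tag{22}
$$

$$
|f-1|+V+|P|\le C/r\quad\text{on }[1,L],\tag{23}
$$

$$
\int_1^L\left(|f-1|+V+|P|\right)r\,dr\le C .\tag{24}
$$

*Proof.* *Step 1: the condensate survives on average.* The positive function $G=\sqrt r f$ obeys

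$$
G''/G=Q+f^2-1-1/4r^2 .
$$

On an interval $I=[s,s+2\pi]\subset[1,L]$, take $h=\sin[(r-s)/2]$. Integration by parts gives

$$
\int_I\left(h'^2+\frac{G''}{G}h^2\right)dr=\int_I\left(h'-\frac{G'}{G}h\right)^2dr\ge0 .
$$

Here $\int_I(h^2-h'^2)dr=3\pi/4$, and (18) gives $\int_I\max(Q,0)\,dr\le C/s$. Hence there is $R_0\ge2$ such that

$$
\int_If^2dr\ge1\quad\text{whenever }s\ge R_0 .\tag{25}
$$

*Step 2: upper bounds.* By (15) and (25), both the minimum and the oscillation of $V$ on such an interval are at most $C/s$. These intervals cover $[R_0,L]$ once $L\ge R_0+2\pi$. Thus $V\le C/r$ on $[R_0,L]$. For smaller $r$, (15) gives $V\le C[1+\log(R_0/r)]$.

It follows that $\|V\|_2\le C$ and $V^2\le C/r$. Lemma 3 now gives $|y|\le C$. Then $Q\ge-C/r$, and Lemma 4 gives $f\le C$.

Equation (17) bounds $V'$ on $(0,1]$, and Lemma 2 bounds $a$ there. For $r\ge1$ one has $|P|\le n/r+2V\le C/r$, and so $|Q|\le C/r$. This proves (22), and (23) for $V$ and $P$.

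*Step 3: a pointwise lower bound on $f$.* On $[1,L]$, the function $z=G'/G$ satisfies $z'\le C-z^2$. Therefore $z\le C$ on $[2,L]$, whatever the value of $z(1)$. In particular, $f'/f\le C$ there.

Each $r\in[R_0,L]$ has a point $r'\in[r,r+2\pi]$ with $f(r')^2\ge1/2\pi$. This follows from (25), or from $f(L)=1$ if $r+2\pi>L$. Hence $f\ge c_0>0$ on $[R_0,L]$.

Equations (15) and (16) then bound $\int_{R_0}^L(V+|P|)\,r\,dr$. Since $V$ and $P$ are bounded there, they also bound $\int_{R_0}^L|Q|\,r\,dr$.

*Step 4: decay of $w=f-1$.* This function obeys

$$
-\Delta w+f(1+f)w=-Qf,\qquad w(L)=0 .\tag{26}
$$

For a large constant $K$, the function $K/r$ is a supersolution for $\pm w$ on $r\ge\max(R_0,\sqrt{2/c_0})$. This completes (23).

Kato's inequality gives $(r|w|')'\ge r(c_0|w|-|Q|f)$ on $(R_0,L)$. Since $|w|'\le0$ at $L$, integration yields

$$
c_0\int_{R_0}^L|w|\,r\,dr\le\int_{R_0}^L|Q|f\,r\,dr+R_0|f'(R_0)| .
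$$

The last term is bounded because $f$ and $\Delta f$ are bounded on $[1,R_0]$. This proves (24). ∎

### E. Passage to the plane

The remaining danger is that the fermions escape to infinity as $L$ grows. The next lemma shows that they cannot escape in part, leaving a nonzero state behind at the edge of the continuum.

**Lemma 5.** *Suppose $\int_1^\infty(|P|+rV+r|f-1|)\,dr<\infty$, with $f$ bounded and $V\ge0$. At $\omega=m_\infty$, Eq. (9) has no nonzero solution that is square integrable at infinity.*

*Proof.* Put $s=\log r$ and $X=(U,rW)^T$. Then $dX/ds=(\mathsf A+\mathsf B)X$, where

$$
\mathsf A=\begin{pmatrix}\nu&-2m_\infty\\0&1-\nu\end{pmatrix},\qquad
\mathsf B=\begin{pmatrix}rP/2&V+g(1-f^2)\\ r^2[g(1-f^2)-V]&-rP/2\end{pmatrix}.
$$

The hypothesis gives $\int_0^\infty\|\mathsf B\|\,ds<\infty$. The eigenvalues of $\mathsf A$ are at least $-\frac12$, and they coincide only when both equal $\frac12$. Thus $\|e^{-t\mathsf A}\|\le Ce^{t/2}$ for $t\ge0$. Gronwall's inequality, applied backward from $s$ to $0$, gives

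$$
|X(s)|\ge c\,e^{-s/2}|X(0)| .
$$

As $s\to\infty$, one has $X(s+t)=e^{t\mathsf A}X(s)+o(|X(s)|)$ uniformly for $0\le t\le1$. Because $m_\infty\ne0$, the first component of $e^{t\mathsf A}\xi$ vanishes identically only for $\xi=0$. For a nonzero solution and large $s$, therefore,

$$
\int_{e^s}^{e^{s+1}}U^2dr\ge c'e^s|X(s)|^2\ge c''>0 .
$$

Summing over successive intervals shows that $U\notin L^2$. ∎

A tail estimate is also needed. Suppose a disk solution has $\omega-V-m\le-\delta\epsilon^2$ and $\omega-V+m\ge\delta$ on $[R,L]$, for some $\delta,\epsilon>0$. Put $T(r)=\int_r^L(\epsilon^2U^2+W^2)\,ds$. Integrating (11) and using $U(L)=0$ gives

$$
\delta T\le UW\le-\frac{T'}{2\epsilon},\qquad\text{hence}\qquad T(r)\le T(R)\,e^{-2\delta\epsilon(r-R)} .\tag{27}
$$

Disk solutions are now extended to $r>L$ by $f=1$ and $P=V=y=0$.

**Lemma 6.** *Take disk solutions with $L_j\to\infty$ and $N_j\to N<\infty$. Along a subsequence, $\omega_j\to\omega\in[M,\infty]$, the fields $(f_j,V_j,a_j)$ converge uniformly, and $y_j$ converges uniformly on bounded intervals. The limit is a localized solution, and one of the following holds.*

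*(i) $\omega<m_\infty$, the convergence $y_j\to y$ holds in $L^2$, and the limit has norm $N$. If $N>0$, the limit has index $k$, satisfies (13), is smooth, and decays exponentially.*

*(ii) $\omega\ge m_\infty$, and the limit has $y=0$ and $V=0$.*

*Proof.* Proposition 2 and the field equations give equicontinuity away from the origin. Near the origin it follows from Lemmas 2 and 4, Eq. (17), and Eq. (A2). The Arzelà-Ascoli theorem and (23) give the stated convergence.

The limit solves the equations and inherits (22)–(24), and $\|y\|_2^2\le N$. Since $f\ge0$ and $f\to1$, uniqueness for ordinary differential equations gives $f>0$ for $r>0$.

If $\omega>m_\infty$, the cutoff makes $y_j=0$ for large $j$. If $\omega=m_\infty$, Lemma 5 gives $y=0$. In both cases (8) gives $V=0$, which is alternative (ii).

If $\omega<m_\infty$, then $\tau_{L_j}(\omega_j)=1$ for large $j$. By (23), the estimate (27) applies with $\epsilon=1$ and with $R,\delta$ independent of $j$. No norm is lost at infinity, so $y_j\to y$ in $L^2$.

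Now let $N>0$. Equation (27) gives $U_jW_j>0$ on $[R,L_j)$. Together with (21), this confines $\vartheta_j$ to $(k\pi,k\pi+\pi/2)$ on that interval. In the limit $UW\ge\delta\int_r^\infty|y|^2>0$, so the index is $k$. Property (P3) then excludes $\omega=M$.

Exponential decay of $y$ follows from (27) and from $|y'|\le C|y|$ at large $r$. Since $f\to1$, comparison with a decaying exponential in (7), (8), and (26) gives the same for $P$, $V$, and $f-1$.

Near the origin, $f=O(r^n)$, $y=O(r^p)$, and $a=O(r\log r)$. The planar fields are therefore bounded, and they solve Poisson and Cauchy-Riemann equations with bounded right sides. The origin is a removable point, and elliptic regularity gives smoothness. ∎

*Proof of Theorem 1.* By Lemma 1 it suffices to assume condition $Z_k$.

Suppose alternative (ii) occurs. The limit is then an uncharged vortex. By $Z_k$ and (P4), its phase satisfies $\vartheta(r_1;m_\infty)>k\pi+\pi/2$ at some radius $r_1$. By (P1), there is a fixed $\omega'\in(M,m_\infty)$ such that

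$$
\vartheta_j(r_1;\omega')>k\pi+\pi/2\quad\text{for all large }j .
$$

Since $V_j\to0$ uniformly, (P4) shows that this inequality persists from $r_1$ to $L_j$. Then (P2) and (21) give $\omega_j<\omega'$, contradicting $\omega\ge m_\infty$.

Alternative (i) therefore always occurs. Taking $N_j=N$, as Proposition 1 permits, proves (a), (b), and the first sentence of (c).

For the rest of (c), take the connected sets of Proposition 1 with $L_j\to\infty$. Their union is relatively compact by the preceding argument. After passing to a subsequence, a choice of members with $N=0$ converges.

In a compact metric space, the upper limit of a sequence of connected sets with nonempty lower limit is compact and connected [20]. Here the upper limit consists of solutions of type (i). It contains points with $N=0$ and $N=\bar N$, and hence points with every intermediate value. ∎

## IV. NONTOPOLOGICAL BUBBLES

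Without a vortex there is no trap at $N=0$, so binding must be generated by the fermions themselves. Let $Z_*$ be the positive radial $H^1(\mathbb R^2)$ solution of $-\Delta Z+Z=Z^3$, and put $\mathcal N_*=\int Z_*^2\,d^2x$. Two published results will be used.

- Every positive $H^1(\mathbb R^2)$ solution of $-\Delta Z+\lambda Z=Z^3$ with $\lambda>0$ is a translated and rescaled copy of $Z_*$ [21]. Its squared $L^2$ norm is therefore $\mathcal N_*$.
- Every positive solution of the same equation on a disk, with zero boundary values and any real $\lambda$, has squared $L^2$ norm less than $\mathcal N_*$ [22]. This is stated there for the unit disk, and the norm is invariant under rescaling.

**Theorem 2.** *Let $n=\ell=0$, $\kappa>0$, and $\kappa_m/\kappa_d>1/\sqrt2$. For every prescribed value*

$$
\int\psi^\dagger\psi\,d^2x>\frac{\mathcal N_*}{\left(1+\frac12\kappa_m\right)\left(\kappa_m^2/\kappa_d^2-\frac12\right)}\tag{28}
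$$

*there is a smooth, exponentially localized solution with node index $0$ and frequency in the band (13). Its condensate is depleted, with $\inf f^2<(\omega-M)/g<1$.*

*Proof.* Put $\beta=2g^2-\frac14$, which is positive by hypothesis. Condition (28) is equivalent to

$$
N>N_c:=\frac{\mathcal N_*}{4\pi m_\infty\beta}.
$$

Take disk solutions with $k=0$, this value of $N$, and $L_j\to\infty$. Alternative (i) of Lemma 6 gives the theorem, with the depletion following from (P3). It remains to exclude alternative (ii). This is done by a rescaling argument of the type introduced in Ref. [23]. The index $j$ is omitted where no confusion can arise.

*Step 1: the fields become small.* In case (ii), $V_j$ and $P_j=P_{1,j}$ tend uniformly to zero. The limiting scalar field solves $\Delta f=(f^2-1)f$ and tends to $1$. The maximum principle gives $f\le1$. Then $f$ is nonincreasing, so $f\equiv1$. The density $\rho=|y|^2/r$ tends uniformly to zero, by (22) at large $r$ and by (A2) on bounded intervals.

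If $y_j=0$, then $V_j=P_j=0$ and $f_j\equiv1$. In that case $\omega_j^2=m_\infty^2+(z_0/L_j)^2$, where $z_0$ is the first zero of the Bessel function $J_0$. For large $L_j$ this gives $\tau_{L_j}=1$, which contradicts $N>0$.

Thus $y_j\ne0$ for large $j$, and so $\omega_j\to m_\infty$. By (P4), $U_j>0$ on $(0,L_j)$. Define

$$
\epsilon^2=\max\left\{\sup\rho,\ |\omega-m_\infty|,\ L^{-2}\right\}\longrightarrow0 .\tag{29}
$$

*Step 2: bounds on the scale $x=\epsilon r$.* The maximum principle in (8) and (26), together with $|P|\le2V$, gives $V+|P|+|f-1|\le C\epsilon^2$. The integral of (11) then gives $\|W\|_2\le C\epsilon$. The first inequality in (20) gives $|y|^2\le C\epsilon$.

Consequently $\rho\le C\epsilon^2b$, where $b=(1+\epsilon^2r^2)^{-1/2}$. Since $|\Delta b|\le2\epsilon^2b$, multiples of $b$ are supersolutions in (8) and (26). Hence

$$
\rho+V+|P|+|f-1|\le\frac{C\epsilon^2}{\sqrt{1+x^2}} .\tag{30}
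$$

*Step 3: the limit equation.* Write

$$
\frac{U}{\sqrt r}=\epsilon u(x),\quad \frac{W}{\sqrt r}=\epsilon^2v(x),\quad
(V,P,f-1,\omega-m_\infty)=\epsilon^2(\hat V,\hat P,\hat w,\hat\omega).
$$

The outer radius becomes $\hat L=\epsilon L\ge1$. The norm is unchanged, $\int(u^2+\epsilon^2v^2)\,x\,dx=N\tau_L$, and (9) becomes

$$
u_x=\tfrac\epsilon2\hat Pu-[2m_\infty+O(\epsilon^2)]v,\qquad
\frac{(xv)_x}{x}=-\tfrac\epsilon2\hat Pv+Du ,\tag{31}
$$

where $D=\hat\omega-\hat V-g(1+f)\hat w$ is uniformly bounded.

By Gronwall's inequality, $(u,v)/u(0)$ is bounded and equicontinuous on bounded intervals. Pass to a subsequence along which $\hat\omega$ converges, $\hat L$ converges in $[1,\infty]$, $u(0)\to\alpha\in[0,1]$, and $u/u(0)\to z$. Then $z\ge0$ and $z(0)=1$. The limits of $\hat\omega$ and $\hat L$ are denoted by the same symbols.

In the rescaled forms of (8) and (26), the Laplacians carry a factor $\epsilon^2$. Testing against smooth compactly supported functions gives the weak-* limits

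$$
\hat V\to\tfrac14\alpha^2z^2,\qquad \hat w\to-g\alpha^2z^2 .
$$

Hence $D\to\hat\omega+\beta\alpha^2z^2$ in the same sense, and (31) yields

$$
-\Delta_xz=2m_\infty\left(\hat\omega+\beta\alpha^2z^2\right)z .\tag{32}
$$

If $\alpha>0$, then $Z=\sqrt{2m_\infty\beta}\,\alpha z$ is a positive solution of $-\Delta Z+\lambda Z=Z^3$ with $\lambda=-2m_\infty\hat\omega$.

*Step 4: every case is contradictory.*

Suppose $\hat L<\infty$. Then $|\omega_j-m_\infty|=O(L_j^{-2})$, so $\tau_{L_j}=1$ for large $j$. Convergence holds up to the boundary, giving $z(\hat L)=0$ and $\alpha^2\int z^2x\,dx=N$. The result for the disk gives $N<N_c$, contrary to hypothesis.

Suppose $\hat L=\infty$ and $\hat\omega\ge0$. Then $z$ is nonnegative and superharmonic on the plane, so it is constant. Equation (32) forces $\hat\omega=\alpha=0$. With (30), this gives $\sup\rho=o(\epsilon^2)$. All three entries in (29) are then $o(\epsilon^2)$, which is impossible.

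Suppose $\hat L=\infty$ and $\hat\omega<0$. Again $\tau_{L_j}=1$. By (30), the estimate (27) applies with $R=x_0/\epsilon$ and with $x_0,\delta$ independent of $j$. Since $T(0)\le C\epsilon^2$, the norm outside the rescaled radius $x$ is at most $Ce^{-2\delta(x-x_0)}$. Therefore $\alpha^2\int_0^\infty z^2x\,dx=N$.

The function $Z$ is then positive and tends to zero by (30). Since $\lambda>0$, it decays exponentially and lies in $H^1$. The result for the plane gives $N=N_c$, again contrary to hypothesis. ∎

The combination $\beta=2g^2-\frac14$ has a direct meaning. Its first term is the attraction mediated by the condensate, and its second is the screened Coulomb repulsion.

## V. CONCLUSIONS

Charged vortices have been shown to exist as exact solutions of the full stationary equations for all positive couplings, all winding numbers, and all fermion numbers. The frequency band (13), obtained in Ref. [6] from an approximation, holds exactly for these solutions. Condition (14) gives a number of radial states that grows at least in proportion to $\kappa_d^{-1}\sqrt{\kappa_m(1+\kappa_m/4)}$, at every $N$.

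The minimum coupling reported in Ref. [6] is not a property of the equations on the plane. By (13), the decay length $(m_\infty^2-\omega^2)^{-1/2}$ exceeds $\kappa_d[\kappa_m(1+\kappa_m/4)]^{-1/2}$. It diverges as $\kappa_m\to0$, which may explain why weakly bound states were missed numerically.

The norm also has no upper limit. Normalizing the fermion field therefore places no bound on the fermion mass for which a solution exists. This does not conflict with a ceiling on the central amplitude $\Psi_1(0)$, since the norm can grow through spreading.

Bubbles of zero winding have been shown to exist when the scalar attraction exceeds the screened repulsion and the norm exceeds (28). These conditions are proved sufficient, and their necessity is not claimed.

The theorems concern classical stationary fields in the stated angular momentum channels. They do not establish uniqueness or dynamical stability. At large $N$, the node index is controlled only as a signed count of zeros. The stability of the large-$N$ vortices and of the bubbles is a natural subject for further work.

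## APPENDIX A: LINEAR RADIAL EQUATIONS

For bounded $f,V,a$, write $y=r^p(\xi,\eta)$. The solution of (9) with $(\xi,\eta)\to(1,0)$ is determined by

$$
\begin{aligned}
\xi(r)&=1-\int_0^r\left[\tfrac12a\xi+(\omega-V+m)\eta\right]ds,\\
\eta(r)&=\int_0^r(s/r)^{2p}\left[\tfrac12a\eta+(\omega-V-m)\xi\right]ds .
\end{aligned}\tag{A1}
$$

This Volterra system has bounded kernels, which gives existence and (P1). The Wronskian of (9) is constant, so every independent solution is unbounded at the origin.

For uniformly bounded coefficients, $\xi\ge\frac12$ on a fixed interval near the origin. On any fixed interval $(0,R]$, a regular solution therefore satisfies

$$
|y|+r|y'|\le C\,r^p\,\|y\|_{L^2(0,R)} .\tag{A2}
$$

Since $p\ge\frac12$, this gives equicontinuity up to $r=0$.

Differentiating (9) in $\omega$ gives $(U\partial_\omega W-W\partial_\omega U)'=|y|^2$. Hence

$$
\partial_\omega\vartheta(r)=|y(r)|^{-2}\int_0^r|y|^2ds>0 .
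$$

Property (P4) is immediate from (12). For large $\omega$ it keeps $\vartheta>-\pi/2$, while $\vartheta'\ge\omega-C$ on $[r/2,r]$. This proves (P2).

Under the hypothesis of (P3), Eq. (12) gives $\vartheta'\le C\vartheta$ wherever $0\le\vartheta\le\pi/2$, because $q$ is bounded below. Gronwall's inequality then prevents $\vartheta$ from becoming positive.

The homogeneous versions of (7) and (8) have bounded solutions that behave as $r$ and $1$ at the origin, respectively. Both are positive for $r>0$. Variation of constants therefore gives unique bounded solutions $P_1$ and $V$ that vanish at $L$.

For $n=0$, take $P_0=0$. Otherwise, $B=rP_0$ must solve $\kappa^2(B'/r)'=f^2B/r$ with $B(L)=0$. Equivalently,

$$
B(r)=\frac c2(L^2-r^2)+\int_r^L\frac{s^2-r^2}{2\kappa^2s}f(s)^2B(s)\,ds .
$$

The kernel is bounded and nonnegative. For $c>0$ the solution is positive and decreasing, with a finite limit at $r=0$. Choose $c$ so that $B(0)=n$. Then $0\le P_0\le n/r$, and

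$$
\int_0^Lf^2B\,r\,dr=\kappa^2\left[rB'-2B\right]_0^L\le2n\kappa^2 .
$$

Finally, $-B'/r$ is nonincreasing and $\int_0^1(-B')\,dr\le n$, so $-B'(1)\le2n$. For $r\le1$, the differential equation then gives

$$
-B'/r\le2n+n\kappa^{-2}(\sup f^2)\log(1/r).
$$

Hence $0\le n/r-P_0\le Cr(1+|\log r|)$ on $(0,1]$.

## APPENDIX B: FIXED-POINT CONSTRUCTION

*Proof of Lemma 4.* Minimize

$$
\int_0^L\left[f'^2+Qf^2+\tfrac12(f^2-1)^2\right]r\,dr
$$

over radial $H^1$ functions with $f(L)=1$. The function $1/r$ belongs to $L^{3/2}$ of the disk, so $Q-n^2/r^2$ is a compact perturbation of the quadratic form. A nonnegative minimizer therefore exists. It is positive for $r>0$ by uniqueness for ordinary differential equations.

A radial $H^1$ function has $f^2=O(|\log r|)$ at the origin. Thus $\Delta f=[n^2/r^2+O(1/r)]f$. This linear equation has one solution behaving as $r^n$ and another behaving as $r^{-n}$, or as $\log r$ if $n=0$. The growth bound excludes the second. Consequently $\hat f=r^{-n}f$ is bounded and satisfies

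$$
\hat f'(r)=r^{-2n-1}\int_0^rs^{2n+1}\left(Q-\frac{n^2}{s^2}+f^2-1\right)\hat f\,ds .\tag{B1}
$$

Uniqueness follows from the argument of Ref. [24]. For two solutions,

$$
[r(f_1'f_2-f_1f_2')]'=r(f_1^2-f_2^2)f_1f_2 .
$$

On a maximal interval where $f_1>f_2$, the bracket increases strictly. It is nonnegative at the left end, including when that end is the origin, and nonpositive at the right end. This is impossible.

For the upper bound, set $\lambda=4c+1$ and $h=1+e^{-\lambda r}$. Then

$$
\frac cr+\frac{\Delta h}{h}=\frac cr+\frac{\lambda^2-\lambda/r}{1+e^{\lambda r}}\le\lambda^2 .
$$

For $\lambda r\le1$ this uses $1+e^{\lambda r}<4$. For $\lambda r>1$ it uses $c/r<c\lambda$.

The maximum of $f/h$ is not at the origin. For $n\ge1$ this is because $f(0)=0$. For $n=0$, Eq. (B1) gives $\liminf_{r\to0}f'/f\ge-c$, whereas $h'/h\to-\lambda/2<-c$.

At an interior maximum, $\Delta f/f\le\Delta h/h$, so $f^2\le1+\lambda^2$ at that point. At $r=L$ one has $f/h\le1$. In either case,

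$$
f\le F(c):=2\sqrt{1+\lambda^2}\quad\text{everywhere}.
$$

Equation (B1) now gives $|\hat f'(r)|\le C\sup_{(0,r]}\hat f$ for $r\le1$. Choose $r_1\le1$ with $Cr_1\le\frac12$. Then $\hat f\le2F/r_1^n$ on $(0,r_1]$, which bounds $f'$ there. The differential equation extends the bound to $[r_1,1]$. ∎

*Proof of Proposition 1.* Consider the closed convex set

$$
\mathcal K=\left\{(f,y)\in C([0,L];\mathbb R^3):\ 0\le f\le F,\ \ |y|\le S,\ \ \|y\|_2^2\le\bar N\right\},
$$

with $S$ and $F$ chosen below. For $N\in[0,\bar N]$ and $(f,y)\in\mathcal K$, define $(\tilde f,\tilde y)$ in three steps.

1. Obtain $V$ and $P$ from Lemma 2, and form $m,q,Q$ from $(f,y,V,P)$.
2. By (P2) and (P3), there is a unique $\omega>M$ with $\vartheta(L;\omega)=k\pi+\pi/2$. Let $\tilde y$ be the nonnegative multiple of the regular solution with $\|\tilde y\|_2^2=N\tau_L(\omega)$.
3. Let $\tilde f$ be the solution given by Lemma 4 for this $Q$.

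By (15), $0\le V\le(\bar N/4\kappa^2)\log(L/r)$, independently of $F$ and $S$. Equation (18) and Lemma 3 then bound $|\tilde y|$ by a constant independent of $F$ and $S$. Take this constant as $S$.

Next, $Q\ge-4V^2-2gS^2/r\ge-c/r$, with $c$ independent of $F$. Take $F=F(c)$. The map $(f,y)\mapsto(\tilde f,\tilde y)$ now sends $\mathcal K$ into itself.

On $\mathcal K$, the functions $V$ and $a$ are bounded and equicontinuous, by Lemma 2 and the field equations. Uniqueness of the linear problems then shows that they depend continuously on $(f,y)$. Properties (P1) and (P2) give continuity of $\omega$ and $\tilde y$.

The functions $\tilde y$ are equicontinuous by (A2), since $\omega\le\Omega$ whenever $\tilde y\ne0$. The functions $\tilde f$ are equicontinuous by Lemma 4 and the differential equation, and uniqueness again gives their continuous dependence. The map $[0,\bar N]\times\mathcal K\to\mathcal K$ is therefore continuous, with relatively compact range.

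For such a map on a closed, bounded, convex subset of a Banach space, the Leray-Schauder continuation theorem [25] gives a compact connected set of fixed points that meets both $N=0$ and $N=\bar N$. These fixed points are disk solutions. ∎
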